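\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\title{Homological stability for automorphism groups of free products\\ by Nielsen reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{th-intro}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\Sigma\mathrm{Aut}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Collinet, Djament and Griffin on
homological stability for symmetric automorphism groups of free products, with the same
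generality and the same range $n\geq 2i+2$. The only group theory involved is a ping-pong
argument in the Bass--Serre tree. It reduces the acyclicity needed for Quillen's method to a
lemma on injective words. We use neither peak reduction, nor the McCullough--Miller complex,
nor functor homology, nor stability for symmetric groups.

\bigskip
\begin{center}{\bf R\'esum\'e}\end{center}

Nous donnons une preuve courte et autonome du th\'eor\`eme de stabilit\'e homologique de
Collinet, Djament et Griffin pour les automorphismes sym\'etriques des produits libres, avec
les m\^emes hypoth\`eses et la m\^eme borne $n\geq 2i+2$. Un argument de ping-pong dans l'arbre
de Bass--Serre ram\`ene l'acyclicit\'e requise par la m\'ethode de Quillen \`a un lemme sur les
mots injectifs.
\end{abstract}

\section*{Introduction}

For a group $G$, extending automorphisms by the identity on a new free factor gives maps
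$$\alpha^G_{n,i}:H_i(\Aut(G^{*n}))\to H_i(\Aut(G^{*n+1})).$$
Homology has integer coefficients throughout.

\smallskip\noindent
For $G=\Z$, these maps are bijective when $n\geq 2i+2$, by work of A.~Hatcher, K.~Vogtmann and
N.~Wahl \cite{Hat,HV}. Using mapping class groups of $3$-manifolds, Hatcher and Wahl \cite{HW}
obtained the same range for several other groups, and conjectured that it is valid for all $G$.
G.~Collinet, A.~Djament and J.~Griffin \cite{CDG} then established the following case of the
conjecture.

\begin{th-intro}\label{intro1}
If $G$ is a free product of finitely many freely indecomposable groups, none isomorphic to
$\Z$, then $\alpha^G_{n,i}$ is bijective whenever $n\geq 2i+2$.
\end{th-intro}

They derive it from a statement about arbitrary free products. Let $\mathrm G=(G_e)_{e\in E}$ be
a finite family of groups. An automorphism of $\ast_{e\in E}G_e$ is \emph{symmetric} if it
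carries each $G_e$ onto a conjugate of some $G_{e'}$. These automorphisms form a group
$\SAut(\mathrm G)$. Trivial members of the family have no effect on this group, so we discard
them once and for all.

\begin{th-intro}\label{intro2}
Let $\mathrm H=(G_e)_{e\in M}$ be a subfamily of a finite family of groups
$\mathrm G=(G_e)_{e\in E}$, and let $i\geq0$. Assume that, for each $e\in E-M$, at least $2i+2$
members of $\mathrm H$ are isomorphic to $G_e$. Then the inclusion
$\SAut(\mathrm H)\to\SAut(\mathrm G)$ induces an isomorphism on $H_i$ and an epimorphism on
$H_{i+1}$.
\end{th-intro}

This is Th\'eor\`eme~2 of \cite{CDG}. The hypothesis is expressed there in terms of orbits of
indices, and those orbits are the isomorphism classes of members of the family.

\medskip
The proof in \cite{CDG} starts from the contractibility of a complex of Y.~Chen, H.~Glover and
C.~Jensen \cite{CGJ}, modelled on that of D.~McCullough and A.~Miller \cite{MM}. This
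contractibility rests on peak reduction for free products \cite{CZ}. Functor homology is then
used to bound the polynomial degree of the homology of Fouxe-Rabinovitch groups, and the theorem
follows from a stability result with twisted coefficients built on that of M.~Nakaoka
\cite{Nak}. The proof given here needs none of these ingredients. It runs as follows.

\smallskip\noindent
Section~\ref{s1} contains the homological algebra. We show that the complex of those injective
words on $n$ vertices which meet every edge of a given graph has no homology in degrees below
$n/2$ (Lemma~\ref{words}). We then check that this much acyclicity gives exactly the range of
Theorem~\ref{intro2} in Quillen's spectral sequence argument (Proposition~\ref{quillen}).

\smallskip\noindent
Section~\ref{s2} contains the group theory. We regard a basis of the free product as a finite
set of vertices of its rooted Bass--Serre tree, and measure it by the sum of their distances to
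the root. The main observation is that part of a basis can be shortened, inside the subgroup it
generates, precisely when one of its vertices separates another from the root. When it cannot
be shortened, it is the \emph{unique} shortest choice (Lemma~\ref{reduced}). The obstructions to
minimality are thus the edges of a graph. Consequently the complex to which we apply Quillen's
argument has a filtration whose quotients are sums of the complexes of Section~\ref{s1}
(Proposition~\ref{acyclic}).

\medskip
Theorem~\ref{intro1} follows from Theorem~\ref{intro2} as in \cite{CDG}. By Kurosh's theorem
\cite[I.5.5]{Ser}, a subgroup of $\ast_eG_e$ is the free product of a free group and of
conjugates of subgroups of the $G_e$. If the $G_e$ are freely indecomposable and not isomorphic
to $\Z$, an automorphism therefore maps each of them into a conjugate of some $G_{e'}$. The same
holds for its inverse, and distinct conjugates of the $G_e$ meet trivially, so every
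automorphism is symmetric. It remains to note that each indecomposable factor of $G$ occurs at
least $n$ times in $G^{*n}$.

\medskip\noindent
{\em Note.} Stability can also be recovered from Griffin's computation of the homology of
$\SAut(\mathrm G)$ \cite{Gri}, which gives much more information but again depends on
\cite{CGJ}. The closest precedent for our strategy is the work of Hatcher and Wahl \cite{HW} and
of O.~Randal-Williams and Wahl \cite{RW}. The complex of \S\ref{split} is an instance of the
space of destabilisations of \cite{RW}. For free products, those papers obtain connectivity from
$3$-manifold topology, which restricts the possible factors. Filtering such a complex by a
length is a familiar device, used for instance by H.~Maazen for general linear groups \cite{Maa}
and by R.~Hepworth for Coxeter groups \cite{Hep}. The contribution of the present paper is the
identification of the quotients of the filtration for arbitrary free products, together with
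Lemma~\ref{words}.

\section{Injective words and homological stability}\label{s1}

\subsection{Words covering a graph}\label{covering}

\begin{rem}
For $\cP=\varnothing$, the complex below is a coloured version of F.~Farmer's complex of
injective words \cite{Far}. Our argument adapts the filtration and the null-homotopy found in
W.~L.~Gan's treatment of that case \cite{Gan}. The unordered analogue of Lemma~\ref{words}
follows from the known bound for the regularity of an edge ideal in terms of matchings
\cite{HVT}; we do not use this.
\end{rem}

Let $V$ be a finite set of \emph{colours}, and suppose given, for each colour, a non-empty set
of \emph{letters} of that colour. A \emph{word} on $V$ is a finite, possibly empty, sequence $w$
of letters of pairwise distinct colours. We write $c(w)$ for its set of colours, and $d_jw$ for
the word obtained by deleting its $j$-th letter. The words, graded by length, form a basis of a
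chain complex with differential $d=\sum_j(-1)^{j-1}d_j$.

Let $\cP$ be a set of subsets of $V$, each having at most two elements (the empty subset is
allowed). A word $w$ \emph{covers} $\cP$ if $c(w)$ meets every member of $\cP$. The words which
do not cover $\cP$ span a subcomplex, and we denote the quotient by $D(V,\cP)$. It has the
covering words as a basis.

\begin{lm}\label{words}
We have $H_p(D(V,\cP))=0$ for $2p<\card(V)$.
\end{lm}

\begin{proof}
We use induction on $n=\card(V)$, the case $n=0$ being vacuous. Put $D=D(V,\cP)$. If
$\cP\neq\varnothing$, choose $P\in\cP$. If $\cP=\varnothing$, choose a letter $x$ and let $P$
consist of its colour. Let $F_k\subset D$ be spanned by the covering words in which no colour of
$P$ occurs after position $k$. These are subcomplexes, and $F_0\subset\dots\subset F_n=D$.

For $k\geq1$, the quotient $F_k/F_{k-1}$ has as a basis the covering words $uv$, where $u$ has
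length $k$ and ends with a colour of $P$, and $v$ is a word on $V_u=V-(P\cup c(u))$. The word
$uv$ covers $\cP$ exactly when $v$ covers
$$\cP_u=\{\,Q\cap V_u\ :\ Q\in\cP,\ Q\cap c(u)=\varnothing\,\}.$$
Deleting a letter of $u$ gives an element of $F_{k-1}$. Hence
$$H_p(F_k/F_{k-1})\simeq\bigoplus_uH_{p-k}(D(V_u,\cP_u)).$$
As $P$ meets $c(u)$ and has at most two elements, we have $n-k-1\leq\card(V_u)<n$. If $2p<n$,
then $2(p-k)<n-2k\leq\card(V_u)$, so the sum vanishes by induction. Thus $H_p(F_0)\to H_p(D)$ is
surjective for $2p<n$.

But this map is zero. If $P\in\cP$, then $F_0=0$. If $\cP=\varnothing$, the identity
$d(xv)+x\,dv=v$ shows that $v\mapsto xv$ is a null-homotopy of the inclusion $F_0\subset D$.
\end{proof}

\subsection{Homological stability}

\begin{rem}
This paragraph is Quillen's classical argument; see \cite{Bes,HW,RW} for other accounts. We
include it in order to verify the range.
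\end{rem}

\begin{pr}\label{quillen}
Let $\Gamma_0\subset\Gamma_1\subset\cdots$ be groups. Suppose that for every $n\geq1$ there is a
complex $C=(C_n\to\dots\to C_0)$ of $\Gamma_n$-modules such that:
\begin{enumerate}
\item $C_p=\Z[\Gamma_n/\Gamma_{n-p}]$, with differential $\sum_{j=1}^p(-1)^{j-1}d_j$, where
$d_j(\gamma\Gamma_{n-p})=\gamma t_{p,j}\Gamma_{n-p+1}$ for an element $t_{p,j}\in\Gamma_n$
centralising $\Gamma_{n-p}$;
\item $H_p(C)=0$ for $2p<n$.
\end{enumerate}
Then the map $s_n:H_q(\Gamma_{n-1})\to H_q(\Gamma_n)$ is surjective for $2q<n$ and injective for
$2q+2<n$.
\end{pr}

\begin{proof}
We use induction on $n$. The spectral sequences for the homology of $\Gamma_n$ with coefficients
in $C$ \cite[VII.5]{Bro} and Shapiro's lemma give
$$E^1_{p,q}=H_q(\Gamma_{n-p})\ \Rightarrow\ H_{p+q}(\Gamma_n;C)\qquad(0\leq p\leq n),$$
and by (2) the abutment vanishes for $2(p+q)<n$. Conjugation by $t_{p,j}$ is the identity on
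$\Gamma_{n-p}$, so each $d_j$ induces $s_{n-p+1}$ on $E^1_{p,q}$. Therefore $d^1$ is $s_{n-p+1}$
for $p$ odd and zero for $p$ even. In homological degree $q$, this gives
$$E^2_{p,q}=\mathrm{coker}\,s_{n-p}\quad(p\text{ even},\ p<n),\qquad\quad
E^2_{p,q}=\ker s_{n-p+1}\quad(p\text{ odd},\ p\leq n).$$

Suppose that $p\geq2$ and $2(p+q)\leq n+1$; in particular $p<n$. If $p$ is even, then
$2q\leq n+1-2p<n-p$. If $p$ is odd, then $p\geq3$ and $2q+2\leq n+3-2p<n-p+1$. In both cases
$E^2_{p,q}=0$ by induction.

Now let $p\in\{0,1\}$ and $2(p+q)<n$. For $r\geq2$, the differential $d^r$ leaving $E^r_{p,q}$
has zero target, and the one entering it has zero source by the previous paragraph. Hence
$E^2_{p,q}=E^\infty_{p,q}=0$. For $p=0$ this is the asserted surjectivity, and for $p=1$ the
asserted injectivity.
\end{proof}

\section{Bases and splittings of a free product}\label{s2}

\subsection{Reduction in the Bass--Serre tree}

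\begin{rem}
The two lemmas of this paragraph are forms of the classical reduction method of Nielsen and of
the ping-pong argument; compare \cite[I.2 and III.12]{LS}.
\end{rem}

Let $G$ be the free product of a finite family $(G_e)_{e\in E}$ of non-trivial groups. Consider
the graph with vertex set $G\sqcup\bigsqcup_eG/G_e$ and with an edge from $g$ to $gG_e$ for each
$g\in G$ and $e\in E$. It is a tree, by the normal form theorem for free products. We take the
vertex $o=1\in G$ as its root, and write $\delta$ for the distance. The group $G$ acts freely on
the edges. The stabiliser $gG_eg^{-1}$ of the vertex $gG_e$ permutes the edges at that vertex
simply transitively, and so fixes no other vertex.

\begin{nota}
A \emph{factor} is a conjugate of one of the $G_e$. We identify a factor with the unique vertex
that it fixes, so that $g\in G$ sends the vertex $B$ to ${}^gB=gBg^{-1}$. We put
$|B|=\delta(o,B)$. For factors $A$ and $B$, we write $A\prec B$ if $A\neq B$ and $A$ lies on the
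geodesic $[o,B]$. An \emph{antichain} is a set of factors containing no pair $A\prec B$.
\end{nota}

\begin{lm}\label{move}
Let $A$ and $B$ be distinct factors.
\begin{enumerate}
\item If $A\prec B$, then $|{}^aB|<|B|$ for some $a\in A$.
\item Otherwise, $A\prec{}^aB$ and $|{}^aB|>|B|$ for every $a\in A-\{1\}$.
\end{enumerate}
\end{lm}

\begin{proof}
Every $a\in A$ fixes the vertex $A$, so
$$|{}^aB|\leq|A|+\delta(A,{}^aB)=|A|+\delta(A,B).$$
Equality holds if and only if $A\prec{}^aB$, that is, if and only if the geodesics from $A$ to
$o$ and to ${}^aB$ start with different edges. By simple transitivity, equality fails for
exactly one $a\in A$. This element is non-trivial in case (1) and trivial in case (2). Both
assertions follow, since the right-hand side does not depend on $a$.
\end{proof}

\begin{lm}\label{pingpong}
Let $\mathcal R$ be an antichain, and $K$ the subgroup generated by its members. If
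$B\in\mathcal R$, $k\in K$ and ${}^kB\neq B$, then $|{}^kB|>|B|$.
\end{lm}

\begin{proof}
Write ${}^kB={}^{a_m\cdots a_1}B$ with $a_j\in A_j\in\mathcal R$ and $m\geq1$ minimal. Put
$A_0=B_0=B$ and $B_j={}^{a_j}B_{j-1}$. By minimality, $a_j\neq1$ and $A_j\neq A_{j-1}$ for
$1\leq j\leq m$. Suppose that $A_{j-1}$ lies on $[o,B_{j-1}]$, as it does for $j=1$. Then $A_j$
does not lie on this geodesic, because $\mathcal R$ is an antichain. By Lemma~\ref{move}(2),
$A_j$ lies on $[o,B_j]$ and $|B_j|>|B_{j-1}|$. By induction, $|B_0|<|B_1|<\dots<|B_m|$.
\end{proof}

\subsection{The complex of splittings}\label{split}

Fix a non-trivial group $X$ and a finite, possibly empty, family of non-trivial groups none of
which is isomorphic to $X$. Adjoin to this family $n$ copies $X_1,\dots,X_n$ of $X$, and let
$\Gamma_n$ be the symmetric automorphism group of the result. Thus
$\Gamma_0\subset\Gamma_1\subset\cdots$. We now fix $n\geq1$. Let $G$ be the free product of the
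enlarged family, $\B_0$ the set of its members, and $x_k:X\to X_k$ the given isomorphisms.

A \emph{basis} is a set $\B=\gamma(\B_0)$ with $\gamma\in\Gamma_n$. It contains exactly one
factor from each conjugacy class, and $G$ is the free product of its members. Let $V_\B$ be the
set of the $n$ members of $\B$ isomorphic to $X$. We regard them as colours in the sense of
\S\ref{covering}, the letters of colour $B$ being the isomorphisms $X\to B$.

A \emph{marked basis} is a pair $(\B,w)$, where $w=(f_1,\dots,f_p)$ is a word on $V_\B$. It
\emph{represents} the \emph{splitting}
$$[\B,w]=(K,w),$$
where $K$ is the subgroup generated by the members of $\B-c(w)$. So
$G=K*f_1(X)*\dots*f_p(X)$, and the splitting remembers $K$ but forgets how $K$ is decomposed.
Let $C_p$ be the free abelian group on the splittings with $w$ of length $p$. Put
$d_j(K,w)=(K*f_j(X),d_jw)$, so that
\begin{equation}\label{face}
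d_j[\B,w]=[\B,d_jw].
\end{equation}
With the differential $\sum_j(-1)^{j-1}d_j$, we obtain a complex $C$ of $\Gamma_n$-modules.

\begin{lm}\label{conj}
If $(\B,w)$ and $(\B',w)$ represent the same splitting $(K,w)$, there is a bijection from
$\B-c(w)$ to $\B'-c(w)$ which sends each factor to a conjugate by an element of $K$.
\end{lm}

\begin{proof}
Both sets contain exactly one factor from each conjugacy class not represented in $c(w)$. This
gives a bijection $B\mapsto B'$, with $B'={}^gB$ for some $g\in G$. Since $B$ and $B'$ lie in
$K$, applying a retraction $r:G\to K$ gives $B'={}^{r(g)}B$.
\end{proof}

\begin{lm}\label{orbits}
The complex $C$ satisfies condition (1) of Proposition~\ref{quillen}.
\end{lm}

\begin{proof}
The group $\Gamma_n$ is transitive on bases. Its subgroup $\Aut(X)\wr\mathfrak S_n$ preserves
$\B_0$ and is transitive on the words of length $p$ on $V_{\B_0}$. So every generator of $C_p$
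lies in the orbit of
$$\sigma_p=[\B_0,(x_{n-p+1},\dots,x_n)]=(K,w).$$
The subgroup $\Gamma_{n-p}$ fixes $\sigma_p$. Conversely, an element $\gamma$ fixing $\sigma_p$
preserves $K$ and is the identity on $X_{n-p+1},\dots,X_n$. By Lemma~\ref{conj}, applied to
$\B_0$ and $\gamma(\B_0)$, its restriction to $K$ is symmetric. Hence $\gamma\in\Gamma_{n-p}$,
and $C_p=\Z[\Gamma_n/\Gamma_{n-p}]$. Finally, $d_j\sigma_p=t_{p,j}\sigma_{p-1}$ for a permutation
$t_{p,j}$ of $X_{n-p+1},\dots,X_n$, and such a permutation centralises $\Gamma_{n-p}$.
\end{proof}

\subsection{The filtration by height}

The \emph{height} of a basis $\B$, or of a marked basis $(\B,w)$, is $h(\B)=\sum_{B\in\B}|B|$.
The height of a splitting is the least height of its representatives. We call $(\B,w)$
\emph{reduced} if $\B-c(w)$ is an antichain.

\begin{lm}\label{reduced}
Every splitting has exactly one reduced representative, and all its other representatives have
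strictly greater height.
\end{lm}

\begin{proof}
Suppose that $\B-c(w)$ contains a pair $A\prec B$. By Lemma~\ref{move}(1), there is $a\in A$
with $|{}^aB|<|B|$. Conjugating $B$ by $a$ and fixing the other members of $\B$ defines a
symmetric automorphism of $G$. So replacing $B$ by ${}^aB$ gives a basis of smaller height. It
represents the same splitting, since $\langle A,{}^aB\rangle=\langle A,B\rangle$. A
representative of least height is therefore reduced.

Now let $(\B,w)$ be reduced, and let $(\B',w)$ represent the same splitting. Let $B\mapsto B'$
be the bijection of Lemma~\ref{conj}. By Lemma~\ref{pingpong}, applied to the antichain
$\B-c(w)$, for each $B$ we have either $B'=B$ or $|B'|>|B|$. Hence $h(\B')>h(\B)$ unless
$\B'=\B$. In particular, there cannot be two distinct reduced representatives.
\end{proof}

\begin{pr}\label{acyclic}
We have $H_p(C)=0$ for $2p<n$.
\end{pr}

\begin{proof}
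Let $C^m\subset C$ be spanned by the splittings of height at most $m$. By (\ref{face}), these
are subcomplexes. Their union is $C$, and $C^{-1}=0$.

By Lemma~\ref{reduced}, the quotient $C^m/C^{m-1}$ is freely generated by the reduced marked
bases $(\B,w)$ of height $m$. By the same lemma, the face $[\B,d_jw]$ of such a generator has
height $m$ if $(\B,d_jw)$ is reduced, and vanishes in the quotient otherwise. Now $(\B,w)$ is
reduced exactly when $c(w)$ meets every pair $A\prec B$ of members of $\B$, that is, when $w$
covers
$$\cP_\B=\{\,\{A,B\}\cap V_\B\ :\ A,B\in\B,\ A\prec B\,\}.$$
We thus have an isomorphism of complexes
$$C^m/C^{m-1}\simeq\bigoplus_{h(\B)=m}D(V_\B,\cP_\B).$$
Let $2p<n$. Since $\card(V_\B)=n$, Lemma~\ref{words} gives $H_p(C^m/C^{m-1})=0$ for all $m$.
Hence $H_p(C^m)=0$ by induction on $m$, and $H_p(C)=0$ on passing to the union.
\end{proof}

\subsection{Conclusion}

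By Lemma~\ref{orbits} and Proposition~\ref{acyclic}, Proposition~\ref{quillen} applies to the
groups $\Gamma_n$ of \S\ref{split}. For $n\geq2i+2$, the inclusion
$\Gamma_n\subset\Gamma_{n+1}$ therefore induces an isomorphism on $H_i$ and an epimorphism on
$H_{i+1}$.

In the situation of Theorem~\ref{intro2}, pass from $\mathrm H$ to $\mathrm G$ by adjoining the
groups $G_e$, for $e\in E-M$, one at a time. Each step is an inclusion
$\Gamma_n\subset\Gamma_{n+1}$, where $X=G_e$ and $n\geq2i+2$ is the number of members isomorphic
to $X$ already present. This proves Theorem~\ref{intro2}, and with it
Theorem~\ref{intro1}.\qed

\end{document}
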